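\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[centering]{geometry}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[A short disproof of inhomogeneous Duffin--Schaeffer]{A short disproof of the inhomogeneous Duffin--Schaeffer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inhomogeneous Duffin--Schaeffer conjecture was recently shown to be false for all nonzero rational shifts and for a residual set of real shifts. We give a short proof of both facts. Our approximating function is constant on blocks of denominators having the same prime factors, and the measure estimate consists of two union bounds, according to whether or not a shifted fraction cancels. The function is explicit, and it is a counterexample for all nonzero rational shifts at once.
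\end{abstract}
\maketitle

\section{Introduction}

Let $\psi:\mathbb N\to[0,\infty)$, and write $\lambda$ for Lebesgue measure and $\|\cdot\|$ for the distance to the nearest integer. Khintchine \cite{Khin} proved that if $\psi$ is non-increasing and $\sum_q\psi(q)$ diverges, then almost every $x$ satisfies $\|qx\|<\psi(q)$ for infinitely many $q$. Duffin and Schaeffer \cite{DS} found a non-monotonic $\psi$ for which this conclusion is false. They predicted that, for arbitrary $\psi$, the condition
\begin{equation}\label{eq:sum}
\sum_{q=1}^{\infty}\frac{\varphi(q)}{q}\psi(q)=\infty
\end{equation}
restores the conclusion, even if only reduced fractions are allowed. This is now a theorem of Koukoulopoulos and Maynard \cite{KM}.

The same question can be asked with a shift $\theta\in\mathbb R$; see Ram\'irez \cite{Ramirez}. Put
\[
W_\theta^*(\psi):=
\left\{x\in[0,1]:
\begin{array}{l}
|qx-a-\theta|<\psi(q)\text{ for infinitely many}\\
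(a,q)\in\mathbb Z\times\mathbb N\text{ with }\gcd(a,q)=1
\end{array}
\right\}.
\]
This set is null when the series in \eqref{eq:sum} converges, so only the divergent case is at issue.

\medskip
\noindent\textbf{Inhomogeneous Duffin--Schaeffer conjecture}.
\emph{For every $\theta\in\mathbb R$, condition \eqref{eq:sum} implies that $\lambda(W_\theta^*(\psi))=1$.}
\medskip

Without the requirement $\gcd(a,q)=1$, this is known as the weak conjecture. Beresnevich, Hauke and Velani \cite{BHV} proved the weak conjecture for rational shifts, and a proof for all shifts has been announced in \cite{OpenAI}. With the requirement in place, Hauke and Ram\'irez \cite{HR} gave a counterexample in which the shift varies with $q$.

The conjecture itself was disproved in 2026. He and Liao \cite{HL} showed that it fails for each nonzero rational shift and for a residual set of shifts; they also record an earlier announcement of a counterexample by Pollington. Independently, Hauke-Treuer, Maynard and Pollington \cite{HMP} treated the nonzero rationals and certain Liouville numbers. We have not been able to consult \cite{HMP} and quote its results from \cite{LTZ}, so our comparison of methods is with \cite{HL}.

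The purpose of this note is to give a simpler proof of the two theorems of \cite{HL}, using a different construction. The first comes out in a slightly stronger form, in which $\psi$ does not depend on the shift.

\begin{theorem}\label{t:main}
There is a function $\psi:\mathbb N\to[0,\frac12)$ satisfying \eqref{eq:sum} such that
\[
\lambda(W_\theta^*(\psi))=0
\qquad\text{for every }\theta\in\mathbb Q\setminus\{0\}.
\]
\end{theorem}

\begin{remark}
Here is the idea when $\theta=1$. Take denominators $q$ that all have the same prime factors, each larger than $K$, and let $\eta$ be the common value of $\varphi(q)/q$. Give $\psi$ the same value $\delta$ on all of them, so that each contributes $\eta\delta$ to \eqref{eq:sum}. Now look at a centre $(a+1)/q$ with $\gcd(a,q)=1$.

If this fraction is reduced, then both $a$ and $a+1$ are coprime to $q$. The intervals around such centres have measure $O(\eta^2\delta)$ per denominator. If it is not reduced, a prime $p>K$ cancels, and $\|(q/p)x\|<\delta/K$ throughout the interval. We arrange that the quotients $q/p$ take at most three times as many values as $q$ does, so these intervals cover measure $O(\delta/K)$ per denominator. For small $\eta$ and $K\asymp\eta^{-3}$, both quantities are much smaller than $\eta\delta$.
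\end{remark}

\begin{remark}
In \cite{HL}, as in \cite{DS}, $\psi(q)$ is proportional to $q$ on a set of divisors of a squarefree integer. All intervals in a block then have the same length, and the main task is to count their distinct centres. He and Liao sort residue classes by the set of primes at which they vanish, and enumerate the divisors that can produce each class. They then take the geometric mean of two bounds and arrive at an Euler product, which tends to zero because $\sqrt2<3/2$. Our choice of $\psi$ removes this counting problem altogether.

Several ingredients are borrowed. Building $\psi$ from finite blocks goes back to \cite{DS}. The exclusion of two residue classes modulo each prime is also the source of the saving in \cite{HL}. Cancelling a prime to reach a smaller denominator, and clearing the denominator of the shift, are devices used by Chow, Hauke, Pollington and Ram\'irez \cite[Lemmas 2.2 and 3.2]{CHPR} for the problem without coprimality. Our blocks are the standard F\o lner sets for multiplication by finitely many primes.
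\end{remark}

A set of reals is \emph{residual} if it contains a countable intersection of dense open sets. The estimate behind Theorem~\ref{t:main} survives a small change of the shift, and this yields the second theorem of \cite{HL}.

\begin{theorem}\label{t:residual}
For every $\theta$ in a residual subset of $\mathbb R$, there is a function $\psi_\theta:\mathbb N\to[0,\frac12)$ satisfying \eqref{eq:sum} such that $\lambda(W_\theta^*(\psi_\theta))=0$.
\end{theorem}

The proofs use only the divergence of $\sum_p1/p$, the Chinese remainder theorem and the first Borel--Cantelli lemma.

\section{Proof of Theorem \ref{t:main}}

Let $n\ge1$. Multiply together the primes larger than $8^n$, in increasing order, and stop as soon as the product $P_n$ satisfies $\varphi(P_n)/P_n\le2^{-n}$. The process ends because $\sum_p1/p$ diverges. Each factor $1-1/p$ exceeds $7/8$, so the number $k_n$ of primes used is at least $2$, and
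\begin{equation}\label{eq:eta}
2^{-n-1}<\eta_n:=\prod_{p\mid P_n}\Bigl(1-\frac1p\Bigr)\le2^{-n}.
\end{equation}
Define
\[
\mathcal Q_n:=\Bigl\{\prod_{p\mid P_n}p^{e_p}:1\le e_p\le k_n\Bigr\},
\qquad
\delta_n:=\frac1{\eta_n|\mathcal Q_n|}.
\]
The block $\mathcal Q_n$ has $k_n^{k_n}$ elements, so $1/\delta_n\ge(7k_n/8)^{k_n}>2$. Every $q\in\mathcal Q_n$ has $\varphi(q)/q=\eta_n$, so by \eqref{eq:eta} no two blocks meet. We may therefore define $\psi:\mathbb N\to[0,\frac12)$ by
\[
\psi(q):=
\begin{cases}
\delta_n,& q\in\mathcal Q_n\text{ for some }n,\\
0,&\text{otherwise}.
\end{cases}
\]
Each block contributes $|\mathcal Q_n|\eta_n\delta_n=1$ to the series in \eqref{eq:sum}, which thus diverges.

For $\theta\in\mathbb R$ and $r>0$, let
\[
E_n(\theta,r):=\bigcup_{q\in\mathcal Q_n}\ \bigcup_{\gcd(a,q)=1}
\bigl\{x\in[0,1]:|qx-a-\theta|<r\bigr\}.
\]
We claim that, for all integers $A,B$ with $1\le|A|\le2^n$ and $1\le B\le2^n$,
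\begin{equation}\label{eq:block}
\lambda\bigl(E_n(A/B,2\delta_n)\bigr)\le28\cdot2^{-n}.
\end{equation}
(The radius is doubled for use in the next section.) To prove this, drop the subscript $n$ from $P_n,k_n,\eta_n,\mathcal Q_n,\delta_n$, and suppose that
\begin{equation}\label{eq:approx}
\Bigl|qx-a-\frac AB\Bigr|<2\delta,
\qquad q\in\mathcal Q,\quad\gcd(a,q)=1.
\end{equation}

\medskip
\noindent\emph{Case 1: no prime factor of $P$ divides $Ba+A$.}
Each prime $p\mid P$ exceeds $8^n$, so it divides neither $A$ nor $B$. Hence $0$ and $-AB^{-1}$ are distinct classes modulo $p$, and $a$ avoids both. By the Chinese remainder theorem, the number of classes modulo $q$ available to $a$ is
\[
q\prod_{p\mid P}\Bigl(1-\frac2p\Bigr)\le q\eta^2.
\]
For each class, the points $x\in[0,1]$ satisfying \eqref{eq:approx} lie in one interval of length $4\delta/q$, taken modulo $1$. Summing over the classes and over $q\in\mathcal Q$, we see that Case~1 accounts for measure at most
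\[
4\delta\eta^2|\mathcal Q|=4\eta\le4\cdot2^{-n}.
\]

\medskip
\noindent\emph{Case 2: some prime $p\mid P$ divides $Ba+A$.}
Put $s=q/p$. Multiplying \eqref{eq:approx} by $B/p$ gives
\[
\|Bsx\|\le\Bigl|Bsx-\frac{Ba+A}{p}\Bigr|<\frac{2\delta B}{p}<\frac{2\delta}{4^n}.
\]
For a given $s$, the set of $x\in[0,1]$ with $\|Bsx\|<2\delta/4^n$ has measure at most $4\delta/4^n$. Whatever $q$ and $p$ may be, $s$ is a divisor of $P^k$, and the number of such divisors is
\[
(k+1)^k=\Bigl(1+\frac1k\Bigr)^k|\mathcal Q|<3|\mathcal Q|.
\]
By \eqref{eq:eta}, Case~2 therefore accounts for measure at most
\[
3|\mathcal Q|\cdot\frac{4\delta}{4^n}=\frac{12}{4^n\eta}<24\cdot2^{-n}.
\]
Adding the two cases proves \eqref{eq:block}.

\medskip
Now let $\theta=A/B$ be any nonzero rational, with $B\ge1$. Then \eqref{eq:block} applies for all large $n$, so $\sum_n\lambda(E_n(\theta,\delta_n))<\infty$. For a given $x$, each block supplies only finitely many solutions $(a,q)$ of $|qx-a-\theta|<\psi(q)$. Thus every point of $W_\theta^*(\psi)$ lies in $E_n(\theta,\delta_n)$ for infinitely many $n$, and the Borel--Cantelli lemma gives $\lambda(W_\theta^*(\psi))=0$. \qed

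\begin{remark}
The hypothesis $A\ne0$ enters only in Case~1. For $A=0$ the two forbidden classes coincide, so $\eta^2$ becomes $\eta$ and the bound $4\eta$ becomes the trivial bound $4$. The argument then says nothing, as must be the case in view of \cite{KM}.
\end{remark}

\section{Proof of Theorem \ref{t:residual}}

As in \cite{HL}, we use shifts that lie very close to rationals infinitely often. With $\delta_n$ as above, set
\[
U_n:=\bigcup_{\substack{1\le|A|\le2^n\\1\le B\le2^n}}
\Bigl(\frac AB-\delta_n,\frac AB+\delta_n\Bigr),
\qquad
\mathcal G:=\bigcap_{N\ge1}\bigcup_{n\ge N}U_n.
\]
For every $N$, the set $\bigcup_{n\ge N}U_n$ is open and contains all nonzero rationals. Hence $\mathcal G$ is residual.

Let $\theta\in\mathcal G$, so that $\mathcal N:=\{n:\theta\in U_n\}$ is infinite. Let $\psi_\theta$ agree with $\psi$ on the blocks $\mathcal Q_n$ with $n\in\mathcal N$ and vanish elsewhere. Each of these blocks still contributes $1$ to the series, so $\psi_\theta$ satisfies \eqref{eq:sum}.

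For $n\in\mathcal N$, choose $A,B$ as in the definition of $U_n$ with $|\theta-A/B|<\delta_n$. The triangle inequality gives $E_n(\theta,\delta_n)\subseteq E_n(A/B,2\delta_n)$, and so, by \eqref{eq:block},
\[
\sum_{n\in\mathcal N}\lambda\bigl(E_n(\theta,\delta_n)\bigr)
\le28\sum_{n\in\mathcal N}2^{-n}<\infty.
\]
Every point of $W_\theta^*(\psi_\theta)$ lies in $E_n(\theta,\delta_n)$ for infinitely many $n\in\mathcal N$. A second application of the Borel--Cantelli lemma shows that $\lambda(W_\theta^*(\psi_\theta))=0$. \qed

\end{document}
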